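# A Short Proof of the Exact Runtime Formula for Constant Probability Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giesl, Giesl, and Hark found a closed form for the expected runtime of constant probability (CP) programs. Their proof combines least fixpoints, Spitzer's results on random walks, Wald's Lemma, and Rouché's Theorem. We prove their theorem in full without any of these tools. The expected runtime satisfies two recurrence equations, and dividing one by the other yields the formula. The criterion for positive almost sure termination and the runtime bounds are no longer prerequisites.

**Keywords:** Probabilistic Programs · Expected Runtimes · Recurrence Equations · Random Walks

## 1 Introduction

The expected runtime of a probabilistic loop satisfies a recurrence equation that can be read off from its code. For example, the following program $\mathcal P_{queue}$ processes a queue of $x$ jobs. Each iteration executes one of three instructions, with the probability shown in brackets.

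```
while (x > 0) {
  x = x + 1   [3/8];
  x = x - 1   [3/8];
  x = x - 2   [1/4];
}
```

Its expected number of iterations $f(x)$ is $0$ for $x\le 0$, and for $x>0$ we have

$$f(x)=1+\tfrac38 f(x+1)+\tfrac38 f(x-1)+\tfrac14 f(x-2).$$

These conditions do not determine $f$, since every value of $f(1)$ extends to a solution. The main theorem of Giesl, Giesl, and Hark [7, Sect. 5.2] identifies the right solution: one discards the roots of the characteristic polynomial that lie outside the closed unit disk. Their proof first bounds the growth of $f$ and then counts the remaining roots by complex analysis.

We use a second recurrence instead, which refers to smaller arguments only and thus determines $f$. Sect. 2 derives both recurrences. In Sect. 3, a division with remainder shows that the second one has precisely the roots to be kept. The theorem follows in Sect. 4, and Sect. 5 compares the argument with earlier work, in particular with the Wiener–Hopf factorization. The appendix contains further examples and all proofs. The only result that we quote is the textbook solution of homogeneous linear recurrences.

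## 2 Expected Runtimes of Random Walk Programs

We start with programs in one variable. General CP programs are treated in Cor. 12.

**Definition 1 (Random Walk Program [7]).** A *random walk program* $\mathcal P$ is a loop with guard $x>0$ for an integer variable $x$. Each iteration executes $x=x+j$ with probability $p_j$ for $-k\le j\le m$, or $x=d$ with probability $p'$ (*direct termination*). Here $k,m\in\mathbb N$, $d\le0$, and $p'+\sum_j p_j=1$. Moreover, $p_m>0$ if $m>0$, and $p_{-k}>0$ if $k>0$. The *drift* of $\mathcal P$ is $\mu=\sum_j j\,p_j$.

We draw the random choices of all iterations in advance. The value of $d$ does not affect the runtime, so we represent direct termination as a step of size $-\infty$.

**Definition 2 (Expected Runtime).** Let $Y_1,Y_2,\ldots$ be independent with $\mathbb P(Y_n=j)=p_j$ and $\mathbb P(Y_n=-\infty)=p'$. Let $S_n=Y_1+\dots+Y_n$. The *termination time* and the *expected runtime* on the input $x\in\mathbb Z$ are

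$$T_x=\inf\{n\ge0\mid x+S_n\le0\}\qquad\text{and}\qquad f(x)=rt^{\mathcal P}_x=\mathbb E(T_x).$$

$\mathcal P$ is *positively almost surely terminating (PAST)* if $f(x)<\infty$ for all $x$.

Thus $f(x)=0$ for $x\le0$, and $1\le T_1\le T_x$ for $x>0$. The time $T_1$ has a second meaning: on *every* positive input, it is the first time that the variable falls below its initial value.

**Definition 3 (First Descent).** Let $t=f(1)\ge1$, and for $-k\le j\le-1$ let

$$q_j=\mathbb P(T_1<\infty,\ S_{T_1}=j).$$

So the first descent takes $t$ iterations on average, and $q_j$ is the probability that it changes the variable by $j$ without direct termination. We will not need to know these numbers in advance. Cutting a run after its first iteration, or after its first descent, gives the following equations.

**Lemma 4 (Two Recurrences).** *For all $x>0$, the following holds in $[0,\infty]$, where $0\cdot\infty=0$:*

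$$f(x)=1+\sum_{-k\le j\le m}p_j\,f(x+j),\tag{1}$$

$$f(x)=t+\sum_{-k\le j\le-1}q_j\,f(x+j).\tag{2}$$

This lemma is the only probabilistic step in the proof of the main theorem.

**Example 5 (First Descent of $\mathcal P_{queue}$).** When the queue first becomes shorter than it was initially, it is shorter by one or two jobs. Hence $f(x)=t+q_{-1}f(x-1)+q_{-2}f(x-2)$ for $x>0$.

## 3 Factorizing the Characteristic Polynomial

Let $p(z)=\sum_j p_jz^j$ and $q(z)=\sum_j q_jz^j$. Then $p(1)=1-p'$ and $q(1)\le1$. The characteristic polynomials of (1) and (2) are

$$\chi(z)=z^k\,(p(z)-1)\qquad\text{and}\qquad Q(z)=z^k\,(1-q(z)).$$

As in [7], we call $\chi$ the *characteristic polynomial of $\mathcal P$*. The polynomial $Q$ is monic of degree $k$.

To relate the two, we use (2) to eliminate $f(x+m),\ldots,f(x)$ from the right-hand side of (1), in this order. The result has the same shape as (2). But $f$ can satisfy only one recurrence of this shape, because the inputs $x=1,\ldots,k+1$ determine its coefficients one after the other. In terms of polynomials, this says the following.

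**Lemma 6 (Factorization).** *If $\mathcal P$ is PAST, then there is a polynomial $r$ with non-negative coefficients such that*

$$1-p(z)=(1-r(z))\,(1-q(z))\qquad\text{and}\qquad 1-r(1)=\tfrac1t.\tag{3}$$

By the triangle inequality, the first factor has no zero in the closed unit disk and the second has none outside it.

**Corollary 7 (Roots of $Q$).** *If $\mathcal P$ is PAST, then the roots of $Q$ are exactly the roots $\lambda$ of $\chi$ with $|\lambda|\le1$, with the same multiplicities. Moreover, $Q(0)\neq0$.*

**Example 8 (Ex. 5 cont.).** The program $\mathcal P_{queue}$ has drift $\mu=-\frac12$ and is PAST, cf. Cor. 11. We have

$$\chi(z)=\tfrac38z^3-z^2+\tfrac38z+\tfrac14=\tfrac38\,(z-2)(z-1)(z+\tfrac13).$$

Cor. 7 gives $Q(z)=(z-1)(z+\frac13)$, so $q_{-1}=\frac23$ and $q_{-2}=\frac13$. By (3), $r(z)=\frac14+\frac38z$ and $t=\frac83$.

## 4 Computing Exact Expected Runtimes

It remains to solve (2). We use the following standard fact, see, e.g., [5, Ch. 2]. Let $V$ be the vector space of all functions $h:\{x\in\mathbb Z\mid x>-k\}\to\mathbb C$ with

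$$h(x)=\sum_{-k\le j\le-1}q_j\,h(x+j)\qquad\text{for all }x>0.\tag{4}$$

If $Q(0)\ne0$, then the functions $\lambda^x x^u$ form a basis of $V$, where $\lambda$ ranges over the roots of $Q$ and $u\in\mathbb N$ is smaller than the multiplicity of $\lambda$. Here $0^0=1$. For $k=0$, we have $V=\{0\}$ and the basis is empty.

A particular solution of (2) is obtained by inspecting (3) at $z=1$. This yields the main theorem of [7].

**Theorem 9 (Exact Expected Runtime).** *Let $\mathcal P$ be a random walk program that is PAST. Then $p'>0$ or $\mu<0$. Put $C(x)=\frac1{p'}$ if $p'>0$, and $C(x)=-\frac x\mu$ if $p'=0$. Let $\lambda_1,\ldots,\lambda_c$ be the distinct roots of $\chi$, with multiplicities $v_1,\ldots,v_c$. Then the $k$ linear equations*

$$0=C(x)+\sum_{i:\,|\lambda_i|\le1}\ \sum_{0\le u<v_i}a_{i,u}\,\lambda_i^x\,x^u\qquad\text{for }-k<x\le0\tag{5}$$

*have exactly one complex solution $(a_{i,u})$. We have $rt^{\mathcal P}_x=0$ for $x\le0$, and*

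$$rt^{\mathcal P}_x=C(x)+\sum_{i:\,|\lambda_i|\le1}\ \sum_{0\le u<v_i}a_{i,u}\,\lambda_i^x\,x^u\qquad\text{for }x>0.\tag{6}$$

*If $k=0$, then $p'>0$ and $rt^{\mathcal P}_x=\frac1{p'}$ for $x>0$.*

**Example 10 (Ex. 8 cont.).** For $\mathcal P_{queue}$ we have $C(x)=2x$. The equations (5) are $0=a_1+a_2$ and $0=-2+a_1-3a_2$. So the expected runtime for $x>0$ is

$$2x+\tfrac12-\tfrac12\,(-\tfrac13)^x.$$

To apply Thm. 9, one has to recognize the programs that are PAST. In [7], the following criterion and bounds are ingredients of the proof of Thm. 9. Here they come afterwards.

**Corollary 11 (PAST and Runtime Bounds).** *A random walk program is PAST iff $p'>0$ or $\mu<0$. For all $x>0$:*

- *If $p'>0$, then $rt^{\mathcal P}_x\le\frac1{p'}$.*
- *If $p'=0$ and $\mu<0$, then $-\frac x\mu\le rt^{\mathcal P}_x\le-\frac x\mu+\frac{1-k}\mu$.*
- *If $p'=0$ and $\mu\ge0$, then $rt^{\mathcal P}_x=\infty$.*

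A general *CP program* has a tuple $\vec x$ of integer variables and a guard $\vec a\bullet\vec x>b$, where $\bullet$ is the scalar product. Each iteration executes one of finitely many instructions $\vec x=\vec x+\vec c$ with constant probability $p_{\vec c}$, or $\vec x=\vec d$ with constant probability $p'$. Here $\vec a,b,\vec c,\vec d$ are integral and $\vec a\bullet\vec d\le b$. Its *associated random walk program* has the same $p'$ and the probabilities $p_j=\sum_{\vec a\bullet\vec c=j}p_{\vec c}$, where $k$ and $m$ are chosen minimal.

**Corollary 12 (CP Programs).** *The expected runtime of a CP program on $\vec x$ equals that of its associated random walk program on $\vec a\bullet\vec x-b$. Hence it is given exactly by Thm. 9 and Cor. 11.*

## 5 Conclusion and Related Work

We derived the exact runtime formula from two recurrences and one division with remainder. The factorization treats direct termination, repeated roots, and roots on the unit circle uniformly. The table shows what replaces each step of the original proof of Thm. 9.

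| Step | Proof in [7] | Present proof |
|---|---|---|
| Characterize the runtime | Least fixpoint, via Markov decision processes | Recurrence (2) |
| Show $\mu<0$ if $p'=0$ | Spitzer's results on hitting times | Differentiate (3) at $1$ |
| Discard the roots outside the unit disk | Bounds from fixpoint induction and Wald's Lemma, then a growth argument | Triangle inequality for $q$ |
| Count the remaining roots | Rouché's Theorem, with a perturbed circle if $p'=0$ | Triangle inequality for $r$, and $\deg Q=k$ |
| Show that (5) has a unique solution | An auxiliary recurrence built from the roots | Recurrence (2) again |

**Related Work.** Thm. 9 and Cor. 11 and 12 are due to Giesl, Giesl, and Hark [7]. Theirs is the only earlier proof of the complete statement that we know. Their auxiliary recurrence turns out to be (2). They construct it at the end, from the roots, whereas we obtain it at the start, from the program. They also decide almost sure termination, which is not needed for expected runtimes and is not treated here.

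The objects in our proof are classical. Equation (2) is the renewal equation for descending ladder heights. The identities (3) are the Wiener–Hopf factorization and the accompanying formula for the mean ladder time, see [6, Ch. XII] and [1, Ch. VIII]. Identifying the factors by the location of their zeros is also standard [3].

What we add is the derivation of (3) from the expected runtime itself, and the resulting proof of Thm. 9. The usual probabilistic proofs of (3) introduce a second, ascending ladder process to define $r$, and then use time reversal or a decomposition of paths [1, 6, 11]. In Lemma 6, $r$ is simply a quotient, and both identities follow by evaluating one equation at small inputs. This shortcut uses bounded steps and $t<\infty$, which the hypotheses of Thm. 9 provide.

Two earlier arguments are close in spirit. Grassmann [8] factorizes queueing equations by eliminating states, which resembles our division. Vidmar [12] compares a ladder recurrence with the first-step equation for transforms of passage times. He treats the mirror image of the case $k=2$ and uses optional sampling to exclude further roots.

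Another route uses generating functions. Katriel obtains formulas for ruin probabilities [9], using the argument principle and Abel's Theorem, and for the expected duration of games with negative drift [10]. Boreale, Collodi, and Pompa Di Gregorio [4] apply the kernel method [2] to a generalization of CP programs. This gives the entire runtime distribution, but requires the branches of an algebraic function. Our proof needs only the roots of one fixed polynomial.

**Future Work.** The programs of [4] have a finite control state in addition to the counter, so the $p_j$ and $q_j$ become matrices. It would be interesting to see whether their expected runtimes admit an equally short treatment.

# Appendix

App. A gives two more examples, and App. B–D contain the proofs.

## A Case Studies

**Example 13 (Direct Termination).** Let $p_1=\frac14$, $p_{-1}=\frac7{16}$, and $p'=\frac5{16}$. Then $\chi(z)=\frac14(z-\frac72)(z-\frac12)$. Hence $Q(z)=z-\frac12$, $r(z)=\frac18+\frac14z$, and $t=\frac85$. For $x>0$, the expected runtime is $\frac{16}5\,(1-2^{-x})$.

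**Example 14 (Several Roots on the Unit Circle).** Let $p_2=\frac14$ and $p_{-2}=\frac34$. Then $\chi(z)=\frac14(z^2-3)(z^2-1)$. Hence $Q(z)=z^2-1$, $r(z)=\frac14+\frac14z^2$, and $t=2$. For $x>0$, the expected runtime is $x+\frac12-\frac12(-1)^x$.

## B Proofs for Sect. 2

**Proof of Lemma 4 (Two Recurrences).** Let $\sigma=1$ or $\sigma=T_1$. In both cases $\sigma\le T_x$. For $n\ge1$ and $j\in\mathbb Z$, the event $A_{n,j}=\{\sigma=n,\ S_n=j\}$ depends only on $Y_1,\ldots,Y_n$. On this event, $T_x-\sigma$ equals the termination time for the input $x+j$ and the steps $Y_{n+1},Y_{n+2},\ldots$ That time is independent of $A_{n,j}$ and has expected value $f(x+j)$. If no $A_{n,j}$ occurs, then $\sigma=\infty$ or $S_\sigma=-\infty$, and so $T_x=\sigma$. Therefore

$$f(x)=\mathbb E(\sigma)+\sum_j\ \sum_{n\ge1}\mathbb P(A_{n,j})\,f(x+j).$$

This is (1) for $\sigma=1$ and (2) for $\sigma=T_1$. ∎

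## C Proofs for Sect. 3

**Proof of Lemma 6 (Factorization).** We divide $p$ by $1-q$. Start with $r=0$ and $s=p$, so that

$$p=r\,(1-q)+s.\tag{7}$$

For $j=m,\ldots,0$ in turn, let $r_jz^j$ be the current term of $s$ with exponent $j$. Add it to $r$, and replace it in $s$ by $r_jz^jq(z)$. This preserves (7), keeps all coefficients non-negative, and introduces only exponents from $j-k$ to $j-1$ into $s$. So in the end, $s=\sum_{-k\le j\le-1}s_jz^j$.

Now fix $x>0$. As $f$ is finite, we can apply the linear map $z^j\mapsto f(x+j)$ to (7). By (1), it maps $p$ to $f(x)-1$. By (2), it maps $z^j(1-q)$ to $t$ for every $j\ge0$. Hence $f(x)-1=r(1)\,t+\sum_j s_jf(x+j)$. Substituting (2) for $f(x)$ gives

$$t\,(1-r(1))-1=\sum_{-k\le j\le-1}(s_j-q_j)\,f(x+j)\qquad\text{for all }x>0.$$

For $x=1$, the sum is $0$, since $f$ vanishes on non-positive arguments. Thus $1-r(1)=\frac1t$, and the sum is $0$ for all $x>0$.

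If $s\ne q$, take the largest $j$ with $s_j\ne q_j$. For $x=1-j$, the sum equals $(s_j-q_j)\,f(1)\ne0$, a contradiction. So $s=q$, and (7) becomes $1-p=(1-r)(1-q)$. ∎

**Proof of Corollary 7 (Roots of $Q$).** By (3), $\chi=(r-1)\,Q$. If $|z|\le1$, then $|r(z)|\le r(1)<1$, so $r(z)-1\ne0$. If $|z|>1$, then $|q(z)|\le q(1)/|z|<1$, so $Q(z)\ne0$. This proves the first claim. Finally, $Q(0)\neq0$, because $Q=1$ if $k=0$ and $\chi(0)=p_{-k}\ne0$ if $k>0$. ∎

## D Proofs for Sect. 4

**Proof of Theorem 9 (Exact Expected Runtime).** We first show that $C$ is well defined and solves (2). Setting $z=1$ in (3) gives $1-q(1)=t\,p'$.

- If $p'>0$, then $C(x)-\sum_jq_jC(x+j)=\frac{1-q(1)}{p'}=t$.
- If $p'=0$, then $q(1)=1$, and differentiating (3) at $z=1$ gives $t\mu=\sum_j j\,q_j\le-1$. So $\mu<0$, and $C(x)-\sum_jq_jC(x+j)=\frac1\mu\sum_j j\,q_j=t$.

Since $f$ also solves (2), we have $f-C\in V$. By Cor. 7, the functions $\lambda_i^xx^u$ with $|\lambda_i|\le1$ and $0\le u<v_i$ form a basis of $V$. Let $a_{i,u}$ be the coordinates of $f-C$ in this basis. They satisfy (6), and they satisfy (5) because $f(x)=0$ for $x\le0$.

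Any solution of (5) defines an element of $V$ that agrees with $f-C$ for $-k<x\le0$. By (4) and induction, the two agree everywhere and thus have the same coordinates. So the solution is unique.

If $k=0$, then $q=0$. Hence $t\,p'=1$, and (2) gives $f(x)=t=\frac1{p'}$ for $x>0$. ∎

**Proof of Corollary 11 (PAST and Runtime Bounds).** It suffices to prove the three listed statements.

If $p'>0$, then $T_x$ is at most the first index $n$ with $Y_n=-\infty$. This index has expected value $\frac1{p'}$.

Let $p'=0$ and $\mu<0$, and put $N=\min(T_x,n)$ for $n\in\mathbb N$. We have $x+S_N\ge1-k$, and $Y_i$ is independent of the event $\{T_x\ge i\}$. Hence

$$1-k-x\ \le\ \mathbb E(S_N)\ =\ \sum_{1\le i\le n}\mu\,\mathbb P(T_x\ge i)\ =\ \mu\,\mathbb E(N).$$

(This is the finite form of Wald's identity.) Dividing by $\mu$ and letting $n\to\infty$ gives the upper bound, so $\mathcal P$ is PAST. The function $f-C\in V$ is non-negative for $-k<x\le0$. By (4) it is non-negative everywhere, which is the lower bound.

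Finally, let $p'=0$ and $\mu\ge0$. If $t$ were finite, then $\mathcal P$ would be PAST by (2) and induction, contradicting Thm. 9. Hence $f(x)\ge t=\infty$ for all $x>0$. ∎

**Proof of Corollary 12 (CP Programs).** Put $x=\vec a\bullet\vec x-b$. The guard holds iff $x>0$. The instruction $\vec x=\vec x+\vec c$ adds $\vec a\bullet\vec c$ to $x$, and $\vec x=\vec d$ makes $x$ non-positive. So the values of $x$ form a run of the associated random walk program, with the same termination time. ∎
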